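# Fully simple stuffed maps

Claude

*Autonomous unpublished manuscript*

### The exchange transformation of the blobs and the conjecture for maps with loops

## Abstract

Fully simple maps are enumerated by topological recursion on the spectral curve of ordinary maps, with its two functions exchanged. Borot and Garcia-Failde conjectured that the same holds for maps with loops. They also conjectured that it holds for stuffed maps after a transformation of the blobs, which they left undetermined.

We give this transformation in closed form. It reduces to a sign when the degree $d$ of the potential exceeds $3D$, where $D$ bounds the perimeters of the cells that are not disks. We deduce that the conjecture for maps with loops is true for $d>3D$, and false for generic weights when $d\le 3D$. It also fails for the $O(\mathsf n)$ model on triangulations, with any finite set of ramification points. Finally, we prove a corrected recursion which holds for every loop model.

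## 1 Introduction

We first introduce the objects and the two recursions that enumerate them. We then review earlier work and state our results.

### 1.1 Stuffed maps and their generating series

A *stuffed map* is glued from $n$ labeled rooted polygons, its *boundaries*, and from unlabeled *cells*, which are oriented surfaces with polygonal boundary. A cell of genus $h$ with perimeters $m_1,\dots,m_k$ has weight $t^h_{m_1,\dots,m_k}$, and we write $t_j=t^0_j$ for disks. The normalization is that of the formal measure
$$\mathrm dM\,\exp\Big(-N\operatorname{Tr}\frac{M^2}2+\sum_{h,k}\frac{N^{2-2h-k}}{k!}\sum_{m_1,\dots,m_k}t^h_{m_1,\dots,m_k}\prod_{i=1}^k\frac{\operatorname{Tr}M^{m_i}}{m_i}\Big).$$
The map is *usual* if all its cells are disks. It is a *map with loops* if its cells are disks and cylinders. We call the latter *rings*: each stands for the chain of faces crossed by one loop. A map is *fully simple* if its boundaries, taken together, visit no vertex twice. When this is not required, we call it *ordinary*.

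Let $F^{[g]}_{\ell_1,\dots,\ell_n}$ and $H^{[g]}_{\ell_1,\dots,\ell_n}$ count connected ordinary and fully simple maps of genus $g$ with boundary lengths $\ell_i\ge1$. We also set $F^{[0]}_0=H^{[0]}_0=1$. Define
$$
\begin{aligned}
\omega_{g,n}&=\Big(\sum_\ell F^{[g]}_{\ell}\prod_i x_i^{-\ell_i-1}+\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2}\Big)\prod_i \mathrm dx_i,\\
\check\omega_{g,n}&=\Big(\sum_\ell H^{[g]}_{\ell}\prod_i w_i^{\ell_i-1}+\frac{\delta_{g,0}\delta_{n,2}}{(w_1-w_2)^2}\Big)\prod_i \mathrm dw_i .
\end{aligned}\tag{1.1}
$$

Unless otherwise stated, there are finitely many types of cells, and their weights lie in a small ball around $0$. We denote by $D$ the largest perimeter of a boundary component of a cell that is not a disk. The *renormalized face weights* $\bar t$ are the small solution of
$$\bar t_j=t_j+\sum_{k\ge2}\frac1{(k-1)!}\sum_{m_2,\dots,m_k}t^0_{j,m_2,\dots,m_k}\,\mu_{m_2}\cdots\mu_{m_k}.\tag{1.2}$$
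Here $m\mu_m$ is the generating series of usual disks of perimeter $m$, with weights $\bar t$.

Put $V(x)=x^2/2-\sum_j\bar t_jx^j/j$ and $d=\deg V$. Write $v_-$ for the principal part of a germ $v$ at $z=0$. The spectral curve is
$$x(z)=\alpha+\gamma(z+z^{-1}),\qquad w(z)=V'(x(z))_-,$$
where $(\alpha,\gamma)$ is the solution near $(0,1)$ of $[z^0]V'(x(z))=0$ and $[z^{-1}]V'(x(z))=\gamma^{-1}$. We read (1.1) as expansions at $z_i=\infty$, with $x_i=x(z_i)$ and $w_i=w(z_i)$. At the other point above $x=\infty$ we have
$$x\sim\gamma z^{-1},\qquad w\sim-\bar t_d\,x^{d-1}\qquad(z\to0).$$

We call the weights *regular* if $d\ge\max(D,3)$ and the $d-2$ zeros of $\mathrm dw$ are simple. Once disks of all perimeters up to $\max(D,3)$ are allowed, generic weights are regular.

### 1.2 Topological recursion and blobs

Let $(p,q)$ be $(x,w)$ or $(w,x)$. The topological recursion $\mathrm{TR}[p,q,B]$ of [EO] starts from $\omega_{0,1}=q\,\mathrm dp$ and $\omega_{0,2}=B$, and sets
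$$\omega_{g,n+1}(z_0,z_I)=\sum_a\operatorname*{Res}_{z=a}\frac{\frac12\int_{\sigma z}^zB(z_0,\cdot)}{\omega_{0,1}(z)-\omega_{0,1}(\sigma z)}\Big(\omega_{g-1,n+2}(z,\sigma z,z_I)+{\sum}'\omega_{h,1+|J|}(z,z_J)\,\omega_{g-h,1+|I\setminus J|}(\sigma z,z_{I\setminus J})\Big).$$
Here $a$ runs over the zeros of $\mathrm dp$, $\sigma$ is the local involution preserving $p$, and the prime excludes $\omega_{0,1}$. We call $(g,n)$ *stable* if $2g-2+n>0$. With $B_0=\mathrm dz_1\mathrm dz_2/(z_1-z_2)^2$, we write
$$\Omega=\mathrm{TR}[x,w,B_0],\qquad \check\Omega=\mathrm{TR}[w,x,B_0].$$

Let $\langle v,\eta\rangle=\operatorname{Res}_{z=0}v\eta$ and $\eta_k=kz^{-k-1}\mathrm dz$. Then $\langle v,B_0\rangle=-\mathrm dv_-$, and in particular $\langle z^{-k},B_0\rangle=\eta_k$.

A family of *blobs* consists of finite symmetric sums
$$\phi_{g,n}=\sum\phi_{g;k_1,\dots,k_n}\,\eta_{k_1}(z_1)\cdots\eta_{k_n}(z_n),\qquad n\ge1,\quad(g,n)\ne(0,1).$$
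For $\theta=\sum_{k\ge1}\theta_kz^{k-1}\mathrm dz$ and $f=\sum_{k\ge1}f_kz^{-k}$, we set
$$\Phi(\theta)=\sum\frac{\hbar^{2g-2+n}}{n!}\phi_{g;k_1,\dots,k_n}\theta_{k_1}\cdots\theta_{k_n},\qquad \mathbb E_\phi[\Psi]=e^{\Phi(\partial/\partial f)}\Psi(f)\big|_{f=0}.$$
The linear functional $\mathbb E_\phi$ is characterized by $\mathbb E_\phi[e^{\langle f,\theta\rangle}]=e^{\Phi(\theta)}$. Next, put
$$\Omega_n[f]=\sum_{g,m\ge0}\frac{\hbar^{2g-2+m+n}}{m!}\langle f^{\otimes m},\Omega_{g,m+n}\rangle,\qquad \Omega_n^\bullet[f]=e^{\Omega_0[f]}\sum_\pi\prod_{J\in\pi}\Omega_{|J|}[f](z_J).$$
Here $\pi$ runs over the set partitions of $\{1,\dots,n\}$. For $n=0$ we keep only the stable terms with $m\ge1$.

The *blobbed topological recursion* $\mathrm{BTR}[x,w;\phi]$ is the system $\omega_{g,n}$ defined by
$$\omega_n^\bullet:=\sum_\pi\prod_{J\in\pi}\sum_g\hbar^{2g-2+|J|}\omega_{g,|J|}(z_J)=\frac{\mathbb E_\phi[\Omega_n^\bullet[f]]}{\mathbb E_\phi[\Omega_0^\bullet[f]]}.\tag{1.3}$$
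We define $\mathrm{BTR}[w,x;\phi]$ in the same way from $\check\Omega$.

In particular $\omega_{0,1}=\Omega_{0,1}$ and $\omega_{0,2}=B_0+\phi_{0,2}$. A stable $\omega_{g,n}$ is a finite sum over connected bipartite graphs with $n$ leaves. The vertices carry blobs or stable $\Omega_{h,k}$, and an edge pairs a factor $\eta_k$ of a blob with the insertion $\langle z^{-k},\cdot\rangle$. This is the graphical form of the recursion of [BS], with $\phi_{0,2}$ counted among the blobs as in [ABDKS3].

### 1.3 The exchange transformation

For all stuffed maps, $\check\omega_{0,1}=x\,\mathrm dw$ and $\check\omega_{0,2}=\omega_{0,2}$ [BG, GF]. Ordinary maps with loops satisfy topological recursion [BEO], and ordinary stuffed maps satisfy its blobbed version [B, BS]. A bijective proof of both facts is given in [BGM]. This led to the following statements in [BG] and [GF, §2.4].

- **Conjecture for loops.** Maps with loops satisfy $\check\omega=\mathrm{TR}[w,x,\omega_{0,2}]$.
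- **Conjecture for stuffed maps.** The $\check\omega_{g,n}$ satisfy blobbed topological recursion on the exchanged curve, for blobs to be described.

The case of usual maps is known, and it is our starting point.

**Theorem 1.1.** *For usual maps with regular weights, $\omega=\Omega$ [E] and $\check\omega=\check\Omega$ [BCG, BDKS].*

Faces of degree $1$ and $2$ are allowed here, since an affine change of the matrix $M$ removes them.

Universal formulas expressing $\check\omega$ in terms of $\omega$ were obtained in [BDKS, BCGLS] and simplified in [H1, ABDKS1]. It is proved in [ABDKS1] that they exchange the two topological recursions when $B$ has no pole off the diagonal. In the presence of rings this hypothesis fails, because $B$ has a pole at $z=0$.

The closest work beyond that hypothesis concerns curves with a finite group action [HLW] (see also [ABDKS4]), where the exchange creates blobs at the fixed points. To our knowledge, both conjectures have remained open.

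### 1.4 Outline of results

For $f=\sum_{k\le D}f_kz^{-k}$, define
$$G_1=f,\qquad G_m=\frac1{m!}\,\partial_w^{m-2}\Big(\frac{\mathrm dx}{\mathrm dw}\Big(\frac{\mathrm df}{\mathrm dx}\Big)^m\Big)\quad(m\ge2),\qquad G(f)=\sum_{m\ge1}\hbar^{m-1}G_m,$$
$$L(f)=\sum_{m,m'\ge1}\hbar^{m+m'-2}\frac m{m+m'}\big\langle (G_m)_-,\mathrm dG_{m'}\big\rangle-\frac{d-2}{24(d-1)}\ln\Big(1+\frac{\hbar\,d\,f_d}{\gamma^d\,\bar t_d}\Big).$$
These quantities depend only on the germ of the curve at $z=0$. Our main result proves the conjecture for stuffed maps.

**Theorem 1.2.** *Consider stuffed maps with regular weights, and let $\phi$ be the blobs such that $\omega=\mathrm{BTR}[x,w;\phi]$. Then $\check\omega=\mathrm{BTR}[w,x;\check\phi]$, where*
$$e^{\check\Phi(\theta)}=\frac{\mathbb E_\phi\big[e^{L(f)-\langle G(f),\theta\rangle}\big]}{\mathbb E_\phi\big[e^{L(f)}\big]}.\tag{1.4}$$
*Both $\Phi$ and $\check\Phi$ involve only $\theta_1,\dots,\theta_D$.*

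The blobs $\phi$ are given in terms of the weights in (3.2).

**Corollary 1.3.** *If $d>3D$, then $\check\phi_{g,n}=(-1)^n\phi_{g,n}$.*

The corollary determines every coefficient of $H^{[g]}_\ell$, even with infinitely many types of cells. One keeps the cells occurring in the chosen monomial, adds a weight $t_d$ with $d>3D$, and sets $t_d=0$ at the end.

We then find the range in which the conjecture for loops holds.

**Theorem 1.4.** *Consider maps with loops with regular weights, and let $B=\omega_{0,2}$.*

1. *If $d>3D$, then $\check\omega=\mathrm{TR}[w,x,B]$ in all topologies.*
2. *If $d\le3D$ and the matrix $(t^0_{i,j})_{i,j\le D}$ is invertible, this equality fails for $(g,n)=(0,3)$.*

In the $O(\mathsf n)$ model the rings have unbounded length. The next statement replaces the conjecture and needs no hypothesis. It uses the expression $\mathcal R$ defined in (2.1), which involves only lower topologies.

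**Theorem 1.5.** *For maps with loops with arbitrary formal weights, and $2g-1+n>0$,*
$$\check\omega_{g,n+1}(z_0,z_1,\dots,z_n)=-\operatorname*{Res}_{z=0}\,B(z_0,z)\,\mathcal R^{w,x}_{g,n}(z;z_1,\dots,z_n).$$
*Here $\mathcal R$ is built from $\check\omega$, and one expands in the weights before taking the residue.*

Such a replacement is needed already in the most classical model.

**Theorem 1.6.** *Consider the $O(\mathsf n)$ model on triangulations, with $\mathsf n>0$ and small weights $\mathsf g\ge0$ per empty triangle and $\mathsf h>0$ per visited triangle. Unless $\mathsf n=1$ and $\mathsf g=\mathsf h$, the differential $\check\omega_{0,3}$ is not produced by topological recursion with finitely many ramification points.*

We make no claim about the excluded point, or about regularized sums over infinitely many ramification points.

The proof of Theorem 1.2 obtains stuffed maps from usual maps by differentiating in the face weights. On the exchanged curve the natural parameters are the coefficients of a Legendre transform of $V$, as in the $p$–$q$ duality of [KM]. In (1.4), $G$ is this change of parameters and $L$ is the defect of symplectic invariance of the free energies. For $g\ge2$ this defect was studied for general curves in [H2].

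## 2 Base case: usual maps

In this section we expand the generating series of usual maps around regular weights $\bar t$, using either of the two curves. We will constantly use that, at $z=0$, the operator $\partial_x$ raises the order in $z$ by at least $1$, the operator $\partial_w$ raises it by at least $d-1$, and $\mathrm dx/\mathrm dw$ has order $d-2$. In particular,
$$G_m=O(z^{(m-1)d-mD}).\tag{2.0}$$

### 2.1 Preliminaries

Let $\omega$ be a system of differentials with $\omega_{0,1}=q\,\mathrm dp$. Put $\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$, omitting $\omega_{0,1}$, and $\mathcal S(u)=\frac{\sinh(u/2)}{u/2}$. Following [ABDKS1, ABDKS2], define
$$
\begin{aligned}
\mathcal T_J={}&\sum_{m\ge1}\frac1{m!}\prod_{i=1}^m\Big(u\hbar\,\mathcal S(u\hbar\partial_{\tilde p_i})\frac1{\mathrm d\tilde p_i}\Big)\Big(\omega_{m+|J|}(\tilde z_1,\dots,\tilde z_m,z_J)-\delta_{J,\emptyset}\delta_{m,2}\frac{\mathrm d\tilde p_1\mathrm d\tilde p_2}{(\tilde p_1-\tilde p_2)^2}\Big)\Big|_{\tilde z_i=z}\\
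&+\delta_{J,\emptyset}\,u\big(\mathcal S(u\hbar\partial_p)-1\big)q,
\end{aligned}
$$
$$\mathcal R^{p,q}_{g,n}(z;z_1,\dots,z_n)=\sum_{r\ge1}(-\partial_q)^{r-1}\Big(\frac{\mathrm dp}{\mathrm dq}\,[\hbar^{2g+n}u^{r+1}]\;e^{\mathcal T_\emptyset}\sum_\pi\prod_{J\in\pi}\mathcal T_J\Big).\tag{2.1}$$
For instance, $\mathcal R^{p,q}_{0,2}=\omega_{0,2}(z,z_1)\,\omega_{0,2}(z,z_2)/(\mathrm dp\,\mathrm dq)$.

We use three known results.

- **(V)** [EO, Theorem 5.1]. In a holomorphic family of regular curves with fixed pole orders, suppose that $\delta(q\,\mathrm dp)|_p=\langle v,B_0\rangle$. Then the amplitudes of $\mathrm{TR}[p,q,B_0]$ satisfy $\delta\omega_{g,n}|_p=\langle v,\omega_{g,n+1}\rangle$ for all $n\ge1$.
- **(S)** [ABDKS1, §1.5]. For $g\ge1$ we have $\Omega_{g,1}+\check\Omega_{g,1}=\mathrm d\mathcal R^{x,w}_{g,0}$, with $\mathcal R$ built from $\Omega$.
- **(R)** [ABDKS2, §2]. On any curve, compact or not, let $\mathrm dp$ have simple zeros $a$ at which $\mathrm dq$ is holomorphic and nonzero, and let $B$ have no pole off the diagonal. Then the stable amplitudes of $\mathrm{TR}[p,q,B]$ satisfy $\omega_{g,n+1}=-\sum_a\operatorname{Res}_{z=a}B(z_0,z)\,\mathcal R^{p,q}_{g,n}$.

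The counting of orders below is modeled on the treatment of non-special points in [ABDKS2].

**Lemma 2.1.** *For usual maps with regular weights $t$, and for $g\ge1$ and $j\le d$,*
$$\Big\langle\frac{x^j}j,\Omega_{g,1}+\check\Omega_{g,1}\Big\rangle=-\delta_{g,1}\delta_{j,d}\,\frac{d-2}{24(d-1)\,t_d}.$$

**Proof.** Assign degree $1$ to $z$ and degree $d-1$ to $u$. A term of degree $e$ in $e^{\mathcal T_\emptyset}$ contributes $O(z^{e-d})$ to $\mathcal R^{x,w}_{g,0}$. It contributes only if it is divisible by $u^2$.

The stable $\Omega_{h,m}$ and the regularized $B_0$ are holomorphic at $0$. So in $\mathcal T_\emptyset$ each leg $u/\mathrm dx$ brings degree at least $d+1$, each $u\partial_x$ brings at least $d$, and $uw$ has degree $0$.

It follows that every term divisible by $u^2$ has degree at least $2d+2$, except for $\hbar^2u^3\partial_x^2w/24$. Since $w\sim-t_dx^{d-1}$, we get
$$\mathcal R^{x,w}_{g,0}=-\frac{\delta_{g,1}}{24}\,\partial_w\Big(\frac{\partial_x^2w}{\partial_xw}\Big)+O(z^{d+2})=-\delta_{g,1}\frac{d-2}{24(d-1)t_d}\,x^{-d}+O(z^{d+1}).$$
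We conclude with (S) and $\operatorname{Res}_{z=0}\mathrm dx/x=-1$. $\square$

### 2.2 Deformations of the spectral curve

Let $F^{[g]}$ count closed usual maps. The generating series of possibly disconnected ordinary usual maps with $n$ boundaries is
$$\mathcal Z_n(t)=e^{\sum_g\hbar^{2g-2}F^{[g]}}\sum_\pi\prod_{J\in\pi}\sum_g\hbar^{2g-2+|J|}\Omega_{g,|J|}(z_J).$$
Its fully simple counterpart $\check{\mathcal Z}_n(t)$ is obtained by replacing $\Omega$ with $\check\Omega$ and keeping the same prefactor. When $t$ varies, we hold the $x_i$ fixed in $\mathcal Z_n$ and the $w_i$ fixed in $\check{\mathcal Z}_n$.

For formal variables $y=(y_1,\dots,y_D)$, set
$$v_y=\sum_jy_j\frac{x^j}j,\qquad f=(v_y)_-,\qquad \mathcal N(y)=\mathcal Z_0(\bar t)\exp\Big(\hbar^{-1}\mu\cdot y+\tfrac12\langle f,\mathrm dv_y\rangle\Big).$$

**Proposition 2.2.** *As formal series in $y$,*
$$\mathcal Z_n(\bar t+\hbar y)=\mathcal N(y)\,\Omega_n^\bullet[f],\qquad \check{\mathcal Z}_n(\bar t+\hbar y)=\mathcal N(y)\,e^{L(f)}\,\check\Omega_n^\bullet[-G(f)_-].$$

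**Proof.** We write $t=\bar t+\hbar y$.

*Step 1: ordinary maps.* The germ of $\Omega_{g,n+1}$ at $z=0$, in one variable, is minus the unshifted generating series. For disks one must add $\mathrm dV$, which does not affect the pairing with $x^j$. Turning a boundary into a face therefore gives
$$\partial_{t_j}\Omega_{g,n}|_x=\langle x^j/j,\Omega_{g,n+1}\rangle,\qquad n\ge0,\tag{2.2}$$
where $\Omega_{g,0}=F^{[g]}$.

Since $x^j$ is constant at fixed $x$, this formula can be iterated. Taylor's formula then yields the first identity. The linear and quadratic terms of $F^{[0]}$ are $\hbar^{-1}\mu\cdot y$ and $\frac12\langle v_y\otimes v_y,B_0\rangle=\frac12\langle f,\mathrm dv_y\rangle$. All other terms depend on $v_y$ only through $f$.

*Step 2: parameters of the exchanged curve.* Choose a branch $\xi=w^{1/(d-1)}$, so that $1/\xi$ is a local coordinate at $z=0$. Define $s_1,\dots,s_d$, as functions of $t_1,\dots,t_d$, by
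$$x\,\mathrm dw=-\sum_{k=1}^ds_k\xi^{k-1}\mathrm d\xi+O(\xi^{-1})\,\mathrm d\xi .$$
For any variation we have $\delta(x\,\mathrm dw)|_w=-\delta(w\,\mathrm dx)|_x$. By (2.2), this form equals $\sum_j\delta t_j\,\mathrm d(x^j/j)_-$. Comparing principal parts gives
$$\Big(\sum_k\delta s_k\frac{\xi^k}k\Big)_-=-\Big(\sum_j\delta t_j\frac{x^j}j\Big)_- .\tag{2.3}$$
Thus the $s_k$ are local coordinates on the space of weights, and $\partial_{s_k}(x\,\mathrm dw)|_w=\langle\xi^k/k,B_0\rangle$.

By (V) we have $\partial_{s_k}\check\Omega_{g,n}|_w=\langle\xi^k/k,\check\Omega_{g,n+1}\rangle$ for $n\ge1$. This can be iterated, because $\xi$ is constant at fixed $w$. Taylor's formula in $s$ gives, for $n\ge1$,
$$\sum_g\hbar^{2g-2+n}\check\Omega_{g,n}\big|_t=\check\Omega_n[\check f],\qquad \check f=\hbar^{-1}\Big(\sum_k\big(s_k(t)-s_k(\bar t)\big)\frac{\xi^k}k\Big)_- .\tag{2.4}$$
It remains to prove that
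$$\check f=-G(f)_-\qquad\text{and}\qquad\Omega_0[f]-\check\Omega_0[\check f]=L(f).$$
The powers of $\hbar$ are fixed by the genus and the degree in $y$, so we now set $\hbar=1$.

*Step 3: the change of parameters.* Let $w_t(x)$ be the germ at $z=0$ of the deformed curve, and let $x_t(w)$ be its inverse. The Taylor formulas for disks read
$$w_t\,\mathrm dx=w\,\mathrm dx-\mathrm df+\mathrm d\rho,\qquad x_t\,\mathrm dw=x\,\mathrm dw-\mathrm d\check f+\mathrm d\check\rho,$$
where
$$\mathrm d\rho=\sum_{m\ge2}\frac{\langle f^{\otimes m},\Omega_{0,m+1}\rangle}{m!},\qquad \mathrm d\check\rho=\sum_{m\ge2}\frac{\langle\check f^{\otimes m},\check\Omega_{0,m+1}\rangle}{m!}.$$
Both $\rho$ and $\check\rho$ are holomorphic at $z=0$.

View $f$ and $\rho$ as functions of $x$, and denote $\partial_x$ by a prime. Let $X(w)$ be the inverse function of $w(x)-f'(x)$. Lagrange inversion gives
$$X=x+\partial_wG,\qquad f(X)=\sum_{m\ge1}mG_m.\tag{2.5}$$
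Next, $x_t(w)=X(\tilde w)$ with $\tilde w=w-\rho'(X(\tilde w))$. A second Lagrange inversion gives
$$x_t=X-\partial_w\big(\rho(X)\big)+\partial_wR,\qquad R=\sum_{m\ge2}\frac{(-1)^m}{m!}\partial_w^{m-2}\big(\partial_wX\;\rho'(X)^m\big).$$

Since $D\le d$, the estimate (2.0) shows that $X=O(z^{-1})$, coefficientwise in $y$. Hence $\rho(X)=O(1)$, $\rho'(X)=O(z^2)$ and $R=O(z^{d+2})$. Comparing the two expressions for $x_t$, we find
$$-\check f+\check\rho=G-\rho(X)+R+\text{const}.\tag{2.6}$$
Taking principal parts gives $\check f=-G_-$.

*Step 4: closed planar maps.* Let $E$ and $\check E$ be the genus $0$ parts of $\Omega_0[f]$ and $\check\Omega_0[\check f]$. Let $\mathsf e=\sum_j y_j\partial_{y_j}$. By the definition of $\rho$ and $\check\rho$,
$$\mathsf eE=\langle f,\mathrm d\rho\rangle,\qquad \mathsf e\check E=\langle\mathsf e\check f,\mathrm d\check\rho\rangle.$$
Residues are invariant under the formal substitution $x\mapsto X$. By (2.5) we have $f(X)=\mathsf eG$, and $\rho(X)$ is holomorphic at $0$. Therefore
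$$\mathsf eE=\big\langle(\mathsf eG)_-,\mathrm d(\rho(X))\big\rangle.$$

Now insert (2.6) into $\mathsf e\check E$. The term $\check f$ drops out, since two principal parts pair to zero. The term $R$ drops out, since $(\mathsf eG)_-$ has a pole of order at most $d$. We obtain
$$\mathsf e\check E=-\big\langle(\mathsf eG)_-,\mathrm dG-\mathrm d(\rho(X))\big\rangle .$$
Hence $\mathsf e(E-\check E)=\langle(\mathsf eG)_-,\mathrm dG\rangle$. As $G_m$ is homogeneous of degree $m$, the difference $E-\check E$ is the double sum in $L$.

*Step 5: closed maps of positive genus.* Fix $g\ge1$. The variation of the genus $g$ part of $\Omega_0[f]$ is $\sum_j\delta t_j\langle x^j/j,\Omega_{g,1}\rangle$, evaluated on the curve with weights $t$. By (2.4) and (2.3), the variation of the genus $g$ part of $\check\Omega_0[\check f]$ is
$$\sum_k\delta s_k\langle\xi^k/k,\check\Omega_{g,1}\rangle=-\sum_j\delta t_j\langle x^j/j,\check\Omega_{g,1}\rangle.$$
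By Lemma 2.1, the difference of the two parts is
$$-\delta_{g,1}\frac{d-2}{24(d-1)}\ln\frac{t_d}{\bar t_d}.$$
Since $f_d=\gamma^dy_d/d$, with $y_d=0$ if $d>D$, this is the last term of $L$. $\square$

## 3 Generalization to stuffed maps

We first check that (1.3) has the expected properties. We then apply Proposition 2.2.

### 3.1 Blobs and loop equations

The following facts are standard [BS]. We include the argument because our blobs have poles.

**Lemma 3.1.** *Let $\omega=\mathrm{BTR}[p,q;\phi]$.*

1. *The $\omega_{g,n}$ satisfy the linear and quadratic loop equations at the zeros of $\mathrm dp$.*
2. *If all stable blobs vanish, then $\omega=\mathrm{TR}[p,q,B_0+\phi_{0,2}]$.*
3. *For stable $(g,n)$, the difference $\omega_{g,n}-\phi_{g,n}$ involves only blobs $\phi_{h,k}$ with $2h-2+k<2g-2+n$. In particular, $\omega$ determines $\phi$.*

**Proof.** (1) The loop equations at $a$ are equivalent to two conditions on the disconnected series:

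- $\omega^\bullet_{n+1}(z,z_I)+\omega^\bullet_{n+1}(\sigma z,z_I)$ is holomorphic at $a$;
- the quadratic differential $\omega^\bullet_{n+2}(z,\sigma z,z_I)$ vanishes to order at least two at $a$.

They hold for $\mathrm{TR}[p,q,B_0]$ [BEO]. They persist after the insertion of $f$, which acts only on spectator variables. Being linear, they are preserved by $\mathbb E_\phi$.

(2) In a graph contributing to a stable $\omega_{g,n}$, the first leaf reaches a stable vertex either directly or through one blob. Hence, in the first variable,
$$\omega_{g,n}=\beta+\sum_{k,l}\phi_{0;k,l}\,\eta_k\,\langle z^{-l},\beta\rangle,$$
where $\beta$ has poles only at the zeros $a$ of $\mathrm dp$, without residues. With $B=B_0+\phi_{0,2}$, the residue theorem turns this into
$$\omega_{g,n}(z_1,\dots)=\sum_a\operatorname*{Res}_{z=a}\Big(\int_a^zB(z_1,\cdot)\Big)\beta(z,\dots).$$
We may replace $\beta$ by $\omega_{g,n}$ on the right, because their difference is holomorphic at each $a$. This is the projection property. Together with the loop equations, it implies topological recursion [BEO, BS].

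(3) The quantity $2g-2+n$ is additive over the vertices of a graph, and two blobs are never adjacent. $\square$

### 3.2 Transformation of the blobs

**Proof of Theorem 1.2.** A stuffed map is a possibly disconnected usual map in which some faces are grouped into cells. The grouping changes neither the vertices nor the boundaries, so it does not affect full simplicity. Set
$$T(a)=\sum_{(h,k)\ne(0,1)}\frac{\hbar^{2h-2+k}}{k!}\sum_{m_1,\dots,m_k}t^h_{m_1,\dots,m_k}a_{m_1}\cdots a_{m_k}.$$
The generating series of possibly disconnected ordinary stuffed maps is then $e^{T(\partial_y)}\mathcal Z_n(t+\hbar y)|_{y=0}$. The fully simple one is obtained by applying the same operator to $\check{\mathcal Z}_n$. The shifts in (1.1) do not depend on the weights, so they are carried along unchanged.

We now resum planar disks, as in [B]. Let
$$\bar T(a)=T(a+\hbar^{-1}\mu)-T(\hbar^{-1}\mu)-\hbar^{-1}(\bar t-t)\cdot a .$$
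By (1.2), $\bar T$ has the same form as $T$, with no term of type $(0,1)$. Taylor's formula and conjugation by $e^{\mu\cdot y/\hbar}$ give
$$e^{T(\partial_y)}\mathcal Z_n(t+\hbar y)\big|_{y=0}=C\,e^{\bar T(\partial_y)}\Big(e^{-\mu\cdot y/\hbar}\mathcal Z_n(\bar t+\hbar y)\Big)\Big|_{y=0}.\tag{3.1}$$
The same holds for $\check{\mathcal Z}_n$, with the same constant $C$, which is independent of $n$.

In a given topology, the connected part of (3.1) is a sum over graphs, finite up to chains of bivalent vertices. These chains are geometric series, and they converge for small weights. So the stuffed series converge, and we may compute with $\bar t$ fixed and $\bar T$ formal.

Define $\Phi$ by $\Phi(0)=0$ and
$$e^{\Phi(\theta)}\propto e^{\bar T(\partial_y)}\exp\Big(\tfrac12\langle f,\mathrm dv_y\rangle+\langle f,\theta\rangle\Big)\Big|_{y=0},\qquad f=(v_y)_- .\tag{3.2}$$
The expansion in connected graphs shows that this is a family of blobs, involving only $\theta_1,\dots,\theta_D$. By construction, for any polynomial $\Psi$,
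$$e^{\bar T(\partial_y)}\Big(e^{\frac12\langle f,\mathrm dv_y\rangle}\Psi(f)\Big)\Big|_{y=0}\propto\mathbb E_\phi[\Psi],$$
with a constant independent of $\Psi$.

Insert Proposition 2.2 into (3.1), and divide by the case $n=0$ to remove closed components. We obtain
$$\omega_n^\bullet=\frac{\mathbb E_\phi\big[\Omega^\bullet_n[f]\big]}{\mathbb E_\phi\big[\Omega^\bullet_0[f]\big]},\qquad \check\omega_n^\bullet=\frac{\mathbb E_\phi\big[e^{L}\,\check\Omega^\bullet_n[-G_-]\big]}{\mathbb E_\phi\big[e^{L}\,\check\Omega^\bullet_0[-G_-]\big]}.$$
The first identity says that $\omega=\mathrm{BTR}[x,w;\phi]$.

For the second, note that the term $m=m'=1$ of $L$ vanishes. So, apart from $-\langle f,\theta\rangle$, every monomial of $L-\langle G,\theta\rangle$ of degree $k$ in $(f,\theta)$ carries a factor $\hbar^{2h-2+k}$ with $(h,k)$ stable. Therefore (1.4) defines a family of blobs with $\check\phi_{0,2}=\phi_{0,2}$. By (2.0) it involves only $\theta_1,\dots,\theta_D$.

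Finally, (1.4) is equivalent to
$$\mathbb E_{\check\phi}[\Psi]=\frac{\mathbb E_\phi[e^L\,\Psi(-G_-)]}{\mathbb E_\phi[e^L]}$$
for all polynomials $\Psi$. The second identity thus says that $\check\omega=\mathrm{BTR}[w,x;\check\phi]$. $\square$

**Proof of Corollary 1.3.** If $d>3D$, then (2.0) gives $G_m=O(z^{D+1})$ for all $m\ge2$. Such a germ has no principal part, and $\langle f,\mathrm dG_m\rangle=0$. Moreover $f_d=0$. Hence $G_-=f$ and $L=0$, so that $\check\Phi(\theta)=\Phi(-\theta)$. $\square$

## 4 Application: maps carrying a loop model

For maps with loops, $\bar T$ is the quadratic form with matrix $\mathbf t=(t^0_{i,j})$, and (3.2) is a Gaussian computation. The stable blobs $\phi_{g,n}$ vanish, and
$$\phi_{0,2}=\sum_{i,j\le D}\big(\mathbf t(1-\mathbf C\mathbf t)^{-1}\big)_{i,j}\;\mathrm d\Big(\frac{x^i}i\Big)_-\otimes\mathrm d\Big(\frac{x^j}j\Big)_-,\qquad \mathbf C_{i,j}=\Big\langle\frac{x^i}i\otimes\frac{x^j}j,B_0\Big\rangle.\tag{4.1}$$
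By Lemma 3.1, the conjecture for loops holds exactly when all stable $\check\phi_{g,n}$ vanish.

### 4.1 Fully simple pairs of pants

**Proof of Theorem 1.4.** Part (1) follows from Corollary 1.3 and Lemma 3.1(2).

For part (2), we compute $\check\phi_{0,3}$. We have $G_2=(\mathrm df)^2/(2\,\mathrm dx\,\mathrm dw)$. So the cubic part of the coefficient of $\hbar$ in $L-\langle G,\theta\rangle$ is
$$-\frac13\langle G_2,\mathrm df\rangle-\langle G_2,\theta\rangle=-\frac16\operatorname*{Res}_{z=0}\frac{(\mathrm df+\theta)^3}{\mathrm dx\,\mathrm dw}.$$
Here we used that $D\le d$, so that the terms containing $\theta^2$ or $\theta^3$ have no residue.

Under the Gaussian functional $\mathbb E_\phi$, the factor $e^{-\langle f,\theta\rangle}$ shifts $f_k$ by $-\sum_l\phi_{0;k,l}\theta_l$. The planar cubic part of $\check\Phi$ is therefore
$$-\frac\hbar6\operatorname*{Res}_{z=0}\frac{\hat\theta^{\,3}}{\mathrm dx\,\mathrm dw},\qquad \hat\theta=\theta+\sum_{k,l}\phi_{0;k,l}\,\theta_l\,\eta_k .$$
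Since $B_0(z,z_i)=\sum_k\eta_k(z_i)z^{k-1}\mathrm dz$ near $z=0$, this means that
$$\check\phi_{0,3}=-\operatorname*{Res}_{z=0}\frac{B(z,z_1)B(z,z_2)B(z,z_3)}{\mathrm dx\,\mathrm dw}.\tag{4.2}$$
By Lemma 3.1, this is the difference between $\check\omega_{0,3}$ and its conjectured value.

If $\mathbf t$ is invertible, then so is $(\phi_{0;k,l})_{k,l\le D}$, by (4.1). Hence for each $j\le D$ we can choose $\theta$ such that $\hat\theta$ has principal part $\eta_j$.

As $3\le d\le3D$, we can write $d=j_1+j_2+j_3$ with $1\le j_i\le D$. The product of the three corresponding forms $\hat\theta$ has a pole of order exactly $d+3$. On the other hand, $\mathrm dx\,\mathrm dw$ has a pole of order exactly $d+2$. The quotient has a simple pole, so $\check\phi_{0,3}\ne0$. $\square$

**Example 4.1.** Take quadrangles and rings with perimeters $(2,2)$. Then
$$w=\gamma^{-1}z^{-1}-t_4\gamma^3z^{-3},\qquad \phi_{0,2}=c\,\eta_2\otimes\eta_2,$$
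with $c\neq0$ whenever $t^0_{2,2}\ne0$. Formula (4.2) gives
$$\check\phi_{0,3}=\frac{8c^3(1+3t_4\gamma^4)}{9t_4^2\gamma^8}\;\eta_2(z_1)\eta_2(z_2)\eta_2(z_3).$$
The true generating series is holomorphic at $t_4=0$. The conjectured one therefore has a double pole there, and is not even a power series in the weights.

### 4.2 Rings of unbounded length

**Proof of Theorem 1.5.** Suppose first that there are finitely many weights, that they are regular, and that $d>3D$. By Theorem 1.4(1), and by (R) applied on $\mathbb P^1\setminus\{0\}$,
$$\check\omega_{g,n+1}=-\sum_b\operatorname*{Res}_{z=b}B(z_0,z)\,\mathcal R^{w,x}_{g,n},$$
where $b$ runs over the zeros of $\mathrm dw$.

We claim that the integrand is holomorphic at $z=0$. Assign degree $1$ to both $z$ and $u$. A term of degree $e$ in $e^{\mathcal T_\emptyset}\sum_\pi\prod_J\mathcal T_J$ contributes $O(z^{e-d})$ to $\mathcal R^{w,x}_{g,n}$. It contributes only if it is divisible by $u^2$. The degrees are bounded as follows.

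- The form $\phi_{0,2}$ and the stable $\check\omega_{h,k}$ have poles of order at most $D+1$ at $0$, in each variable. So each leg $u/\mathrm dw$ brings degree at least $d-D$.
- Each $u\partial_w$ brings degree at least $d$, and $ux$ has degree $0$.
- In the coordinate $1/\xi$, the form $B_0-\mathrm dw_1\mathrm dw_2/(w_1-w_2)^2$ is the sum of a holomorphic form and a scale-invariant form regular on the diagonal. With its two legs it brings degree at least $2d$.

So every term divisible by $u^2$ has degree at least $2(d-D)$. Hence $\mathcal R^{w,x}_{g,n}=O(z^{d-2D})$, and the integrand is $O(z^{d-3D-1})\,\mathrm dz$. This proves the claim.

Shrink the ball of weights so that all the points $b$ lie in $|z|<\frac14$. For $\frac14<r<1$ and $|z_i|>r$, we obtain
$$\check\omega_{g,n+1}=-\frac1{2\pi\mathrm i}\oint_{|z|=r}B(z_0,z)\,\mathcal R^{w,x}_{g,n}.\tag{4.3}$$
By induction on $2g-2+n$, this recursion defines differentials that are holomorphic for $|z_i|>\frac14$. They are also holomorphic in the weights on the whole ball, whether these are regular or not. They agree with the generating series for a dense set of weights, hence for all of them.

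Now expand in the weights at the origin, where $\mathrm dw=-z^{-2}\mathrm dz$. By induction, each Taylor coefficient of the integrand is rational in $z$, with no pole in $0<|z|\le r$. So its contour integral is its residue at $0$.

Finally, any monomial involves only finitely many weights. After adding one weight $t_d$ with $d$ large, these belong to a family with $d>3D$. The identity therefore holds for the coefficient of every monomial. $\square$

### 4.3 The $O(\mathsf n)$ model on triangulations

**Proof of Theorem 1.6.** Write $\omega_{0,1}=W(x)\,\mathrm dx$ and
$$B=\mathsf b(x_1,x_2)\,\mathrm dx_1\mathrm dx_2,\qquad \mathsf b=W_2+(x_1-x_2)^{-2}.$$
For finitely many weights, $\omega_{0,3}$ is minus the sum of the residues of $\prod_iB(z,z_i)/(\mathrm dx\,\mathrm dw)$ at $z=\pm1$. Together with (4.3) and the residue theorem, this gives
$$S:=\frac{\omega_{0,3}+\check\omega_{0,3}}{\mathrm dx_1\mathrm dx_2\mathrm dx_3}=\sum_{i=1}^3\partial_{x_i}\frac{\mathsf b(x_i,x_j)\,\mathsf b(x_i,x_k)}{W'(x_i)},\qquad\{i,j,k\}=\{1,2,3\}.\tag{4.4}$$
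As an identity of formal series, (4.4) extends to all weights. It is also a case of the universal relations of [BCGLS, H1].

In topology $(0,3)$, topological recursion with finitely many ramification points produces a finite sum of products of one-variable forms. Indeed, each residue involves only finitely many Taylor coefficients of the $B(\cdot,z_i)$. This applies to $\omega_{0,3}$ by [BEO]. If it also applied to $\check\omega_{0,3}$, then near infinity we would have a finite sum
$$S=\sum_l a_l(x_1)\,c_l(x_2,x_3),\tag{4.5}$$
with the $c_l$ linearly independent. Each $a_l$ is then a linear combination of specializations $S(\cdot,x_2,x_3)$, so it continues meromorphically wherever they do. Consequently, no continuation of $S$ in $x_1$ has a pole along a hypersurface $x_1+x_2=\text{const}$. We will exhibit such a pole.

Let $U(x)=x^2/2-\mathsf gx^3/3$ and $\varsigma x=\mathsf h^{-1}-x$. For small weights, $W$ and $W_2$ are holomorphic off a segment $\Gamma$, which is disjoint from $\varsigma\Gamma$. On $\Gamma$ they satisfy the following equations (see [BEO] or [GF, §§5.2–5.3]):
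$$
\begin{aligned}
W(x+\mathrm i0)+W(x-\mathrm i0)+\mathsf nW(\varsigma x)&=U'(x),\\
W_2(x+\mathrm i0,x')+W_2(x-\mathrm i0,x')+\mathsf nW_2(\varsigma x,x')&=-(x-x')^{-2}.
\end{aligned}
$$
Continue $x$ across $\Gamma$, then across $\varsigma\Gamma$, and back to a neighborhood of infinity. Using each equation twice, we find that $W$ and $\mathsf b$ become
$$
\begin{aligned}
W_*(x)&=U'(x)-\mathsf nU'(\varsigma x)+(\mathsf n^2-1)W(x)+\mathsf nW(\varsigma x),\\
\mathsf b_*(x,x')&=(\mathsf n^2-1)W_2(x,x')+\mathsf n\,\mathsf b(\varsigma x,x').
\end{aligned}
$$

Continue $x_1$ in this way in (4.4), keeping $x_2$ and $x_3$ near infinity. The coefficient of $(x_1-\varsigma x_2)^{-3}$ is
$$-2\mathsf n\Big(\frac{\mathsf b_*(\varsigma x_2,x_3)}{W_*'(\varsigma x_2)}+\frac{\mathsf b(x_2,x_3)}{W'(x_2)}\Big).$$
Under (4.5), this must vanish. Its double pole at $x_3=x_2$ then gives $W_*'(x)+\mathsf nW'(\varsigma x)=0$, that is,
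$$U''(x)+\mathsf nU''(\varsigma x)+(\mathsf n^2-1)W'(x)=0 .$$
Since $U$ is a polynomial and $W'\sim-x^{-2}$, this forces $\mathsf n=1$. The remaining equation is $2-2\mathsf g/\mathsf h=0$. This is the excluded case. $\square$

## Bibliography

[ABDKS1] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *A universal formula for the $x$–$y$ swap in topological recursion*, arXiv:2212.00320.

[ABDKS2] Same authors, *Degenerate and irregular topological recursion*, arXiv:2408.02608.

[ABDKS3] Same authors, *Blobbed topological recursion and KP integrability*, arXiv:2505.03545.

[ABDKS4] Same authors, *Topological recursion for spin enumeration of hypermaps*, arXiv:2610.20464.

[B] G. Borot, *Formal multidimensional integrals, stuffed maps, and topological recursion*, Ann. Inst. Henri Poincaré D 1 (2014), 225–264.

[BCG] G. Borot, S. Charbonnier, E. Garcia-Failde, *Topological recursion for fully simple maps from ciliated maps*, arXiv:2106.09002.

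[BCGLS] G. Borot, S. Charbonnier, E. Garcia-Failde, F. Leid, S. Shadrin, *Functional relations for higher-order free cumulants*, arXiv:2112.12184.

[BDKS] B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Generalised ordinary vs fully simple duality for $n$-point functions and a proof of the Borot–Garcia-Failde conjecture*, arXiv:2106.08368.

[BEO] G. Borot, B. Eynard, N. Orantin, *Abstract loop equations, topological recursion, and applications*, arXiv:1303.5808.

[BG] G. Borot, E. Garcia-Failde, *Simple maps, Hurwitz numbers, and topological recursion*, arXiv:1710.07851.

[BGM] G. Borot, A. Giacchetto, L. Merkens, *A bijective topological recursion for maps*, arXiv:2608.00117.

[BS] G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, arXiv:1502.00981.

[E] B. Eynard, *Counting surfaces*, Birkhäuser, 2016.

[EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007), 347–452.

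[GF] E. Garcia-Failde, *On discrete surfaces: enumerative geometry, matrix models and universality classes via topological recursion*, PhD thesis, arXiv:2002.00316.

[H1] A. Hock, *A simple formula for the $x$-$y$ symplectic transformation in topological recursion*, arXiv:2211.08917.

[H2] A. Hock, *Symplectic (non-)invariance of the free energy in topological recursion*, arXiv:2502.18115.

[HLW] A. Hock, J. Lindner, R. Wulkenhaar, *Universal $x$-$y$ duality in equivariant topological recursion and quartic Kontsevich model*, arXiv:2611.08018.

[KM] S. Kharchev, A. Marshakov, *On $p$–$q$ duality and explicit solutions in $c\le1$ 2D gravity models*, Int. J. Mod. Phys. A 10 (1995), 1219–1236.
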